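\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newcommand{\KK}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\nat}{\mathbf{nat}}
\newcommand{\To}{\Rightarrow}
\newcommand{\YY}{\mathbf{Y}}
\newcommand{\llet}{\mathtt{let}}
\newcommand{\case}{\mathtt{case}}
\newcommand{\op}{\mathtt{op}}
\newcommand{\err}{\mathtt{err}}
\newcommand{\say}{\mathtt{say}}
\newcommand{\con}{\mathtt{con}}
\newcommand{\id}{\mathtt{id}}
\newcommand{\up}{\mathrm{up}}
\newcommand{\down}{\mathrm{down}}
\newcommand{\Ask}{\mathrm{Ask}}
\newcommand{\Tree}{\mathbf{tree}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\un}[1]{\underline{#1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\begin{document}

\title{Axioms for Full Abstraction without Continuity}
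\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abramsky derived full abstraction for PCF from a decomposition theorem together with continuity and approximation hypotheses at all types. We replace these hypotheses by a single axiom at the type $\nat\To\nat$, which mentions neither order nor fixpoints. Uniqueness of decomposition is not needed. A counterexample shows that the new axiom cannot be omitted, even for cpo-enriched models. The hypotheses for full completeness and for universality are also reduced to conditions at a single type.
\end{abstract}

\section{Introduction}

The full abstraction problem for PCF goes back to Milner and Plotkin \cite{Mil77,Plo77}. The game models \cite{AJM,HO,Nic94} address it in two steps: one builds an intensional model with enough definable elements, and then divides by the intrinsic preorder.

Abramsky \cite{Abr} turned this argument into a theorem about an axiomatic class of models. His hypotheses fall into two groups. The axioms of a \emph{sequential category} yield a Decomposition Theorem, which exposes the first step taken by any morphism. The second group controls infinite behaviour. The category must be \emph{continuously observable}, so that fixpoints are determined by their finite unfoldings, and \emph{approximating}, so that morphisms of every type are determined by their finite decompositions. Alternatively it must be \emph{normed}, which involves enrichment over algebraic cpo's and a size function on the compact morphisms of every type. Under either assumption the intrinsic quotient is fully abstract \cite[Theorems 8.1 and 8.2]{Abr}. The later axiomatic work known to us carries the method to other calculi, such as ML polymorphism and higher-order store \cite{AL00,Lai02}, and does not weaken these hypotheses for PCF.

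In this paper we replace the whole second group by one axiom about morphisms from $\nat$ to $\nat$. Informally, it says that \emph{a function which evaluates its argument infinitely often does not return}. The results are as follows.
\begin{itemize}
\item Any cartesian closed model in which decompositions exist, and which satisfies this axiom, is computationally adequate and has a fully abstract quotient (Theorem~\ref{fa}). Decompositions need not be unique, no linear structure or infinitary case construct is assumed, and any fixpoint combinators will do.
\item In particular, continuous observability can be deleted from Abramsky's Theorem~8.1, and approximation need only be assumed for morphisms from $\nat$ to $\nat$. Approximation at all higher types follows (Proposition~\ref{compare}).
\item The axiom cannot be omitted. There is a continuously observable, cpo-enriched cartesian closed model with unique decomposition whose quotient is not fully abstract (Theorem~\ref{counter}).
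\item For the pure calculus, a model with decomposition is fully and faithfully complete if and only if it is so at the type of binary trees (Theorem~\ref{fc}). Universality for PCF follows from effectivity at the type $\nat\To\nat$ alone (Theorem~\ref{univ}).
\end{itemize}

The main idea is to use a free variable $y:\nat$ as a clock. An $\eta$-expansion which evaluates $y$ at suitable points can be applied to any morphism, definable or not, and it turns an infinite interaction at higher types into an infinite sequence of evaluations of $y$.

Several ingredients come from earlier work. Counting the unfoldings of recursion by ticks is the basis of Escard\'o's metric model \cite{Esc99} and of guarded models of PCF \cite{PMB15}; there the ticks are part of the construction of the model. The evaluation relation of Section~5 is a form of Sazonov's operational semantics for systems of strategies \cite{Saz76,Saz07}. The finite approximants, and the final step from approximation to full abstraction, are those of \cite{AJM,Abr}. The counterexample adapts a strictness test studied by Longley \cite{Lon99}. The faithfulness part of Theorem~\ref{fc} is due to Statman \cite{Sta82}.

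\section{Preliminaries}

\subsection{PCF}

Types are built from $\nat$ by $\To$. The constants are $\Omega:\nat$, the numerals $\un n$, the combinators $\YY_T:(T\To T)\To T$, and the \emph{operators} $\mathtt{succ}$, $\mathtt{pred}$ and $\case_k$ ($k\in\Nat$). Each operator $\op$ takes a first argument of type $\nat$ and possibly further arguments $\vec p$ of type $\nat$. For each $n$ it has a result $\op_n(\vec p\,)$:
\[
\mathtt{succ}_n=\un{n+1},\qquad
\mathtt{pred}_n=\un{\max(n-1,0)},\qquad
(\case_k)_n(p_0,\dots,p_{k-1})=
\begin{cases}p_n,& n<k\\ \Omega,& n\ge k.\end{cases}
\]
The language of \cite{Abr} omits $\mathtt{succ}$ and $\mathtt{pred}$. We need them only in Section~9; the other results hold with or without them.

A \emph{program} is a closed term of type $\nat$. Programs are reduced by applying the rules
\[
(\lambda x.L)M\vec M\to L[M/x]\vec M,\qquad
\YY M\vec M\to M(\YY M)\vec M,\qquad
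\op\,\un n\,\vec M\to\op_n(\vec M)
\]
at type $\nat$, within evaluation contexts $E::=[\cdot]\mid\op\,E\,\vec M$. A program which cannot be reduced is a numeral or has the form $E[\Omega]$. We write $P\Downarrow n$ if $P\to^*\un n$. For terms $\Gamma\vdash M,M':T$, we write $M\sqsubseteq M'$ if $C[M]\Downarrow n$ implies $C[M']\Downarrow n$ for all $n$ and all program contexts $C[\cdot]$ binding $\Gamma$.

\subsection{Models}

Let $\KK$ be a cartesian closed category with an object $N$ interpreting $\nat$. An \emph{element of type $T$} is a morphism $1\to\sem T$. We reason in the internal $\lambda$-calculus of $\KK$, using elements as constants. An equation between open terms asserts the equality of the morphisms they denote.

We call $\KK$ a \emph{model} when it is equipped with pairwise distinct elements $\bot,\bar0,\bar1,\dots$ interpreting $\Omega$ and the numerals, elements interpreting the other constants, and an element
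\[ \llet:\nat\To(\nat\To\nat)\To\nat, \]
subject to the equations
\begin{gather}
\llet\,\bar n\,\kappa=\kappa\,\bar n,\qquad \llet\,\bot\,\kappa=\bot,\label{m1}\\
\llet\,(\llet\,a\,\kappa)\,\kappa'=\llet\,a\,(\lambda z.\,\llet\,(\kappa z)\,\kappa'),\label{m2}\\
\op\,\bar n\,\vec p=\op_n(\vec p\,),\qquad \op\,a\,\vec p=\llet\,a\,(\lambda z.\,\op\,z\,\vec p\,),\label{m3}\\
\YY F=F(\YY F).\label{m4}
\end{gather}
Thus $\llet\,a\,\kappa$ evaluates $a$ and passes the result to $\kappa$. Reduction of programs preserves denotations.

For $a:\nat$ and $u$ of any type, put
\[ a;u\;=\;\lambda\vec x.\,\llet\,a\,(\lambda z.\,u\,\vec x), \]
where $z,\vec x$ are fresh and $u\,\vec x:\nat$. Then $\bar0;u=u$ and $(a;u)v=a;(uv)$. We write $y^c;u$ for $y;(\cdots(y;u))$ with $c\ge0$ occurrences of $y$.

A \emph{frame} is a context of the internal language generated by $E::=[\cdot]\mid\llet\,E\,\kappa$. By (\ref{m3}), evaluation contexts denote frames. By induction on $E$, using (\ref{m1}) and (\ref{m2}),
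\begin{equation}\label{frame}
E[\bot]=\bot,\qquad E[\llet\,a\,\kappa]=\llet\,a\,(\lambda z.\,E[\kappa z]),\qquad E[y;b]=y;E[b].
\end{equation}

\subsection{The intrinsic preorder}

For $f,g:1\to A$, put $f\lesssim g$ if $t\circ f=\bar n$ implies $t\circ g=\bar n$ for all $t:A\to N$ and all $n$. Arbitrary morphisms are compared through their names. Every morphism acts monotonically on points, and composition, pairing and currying act on names by morphisms. Hence the poset reflection $\KK/{\lesssim}$ is a poset-enriched cartesian closed category. It is \emph{fully abstract} if
\[ \sem M\lesssim\sem{M'}\iff M\sqsubseteq M' \]
for all $\Gamma\vdash M,M':T$.

\section{The Axioms}

We consider two axioms on a model $\KK$.

\paragraph{(D) (Decomposition).}
Each element $f$ of a type $T_1\To\cdots\To T_k\To\nat$, $k\ge0$, is of at least one of three kinds:
\begin{itemize}
\item \emph{void}: $f\vec x=\bot$;
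\item \emph{constant}: $f\vec x=\bar n$ for some $n$;
\item a \emph{query}: for some $i$, with $T_i=B_1\To\cdots\To B_q\To\nat$, and some elements $g_j:\vec T\To B_j$ and $h:\vec T\To\nat\To\nat$,
\begin{equation}\label{dec}
f\vec x=\llet\,\bigl(x_i(g_1\vec x)\cdots(g_q\vec x)\bigr)\,(h\vec x).
\end{equation}
\end{itemize}
In the last case we call $i$ the \emph{head}, and write $h_n=\lambda\vec x.\,h\,\vec x\,\bar n$. Decomposition is \emph{unique} at a type if each element of that type is of just one kind, and each query determines $i$, the $g_j$ and the $h_n$. Uniqueness is not part of (D). For $k=0$ the axiom says that every element of type $\nat$ is $\bot$ or a numeral.

\paragraph{(F) (Finiteness of Evaluation).}
If $d_0,d_1,\dots$ are elements of type $\nat\To\nat$ such that
\[ d_j\,y\;=\;y;(d_{j+1}\,y)\qquad\text{for all } j, \]
then $d_0\,\bar0=\bot$.

\medskip
In game terms, the hypothesis of (F) says that $d_0$ responds to every answer by repeating its question. Such a strategy never answers the opening move.

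We next check that the sequential categories of \cite{Abr} satisfy (D). Two conventions about that definition are needed. Currying is taken to preserve $\bot$, as it tacitly does in \cite{Abr}. Also, the axiom of standard datatypes cannot hold literally for products, since the total maps $\langle\bot,\id\rangle$ and $\pi_1$ compose to $\bot$. We use it only for the object $N$ of natural numbers and objects $A\multimap N$. For these it says that total (that is, strict and non-$\bot$) maps compose, and that a total map out of $N$ is freely and uniquely determined by its values on the numerals.

\begin{proposition}\label{seq}
Let $\CC$ be a sequential category with a fixpoint operator on its co-Kleisli category $K_!(\CC)$. Then $K_!(\CC)$ is a model satisfying {\rm(D)}, with unique decomposition.
\end{proposition}

\begin{proof}
For $a,h_n:{!\Gamma}\to N$, let $[h_n]:N\to({!\Gamma}\multimap N)$ be the total map taking $\bar n$ to the name of $h_n$, and put
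\[ \mathrm{cs}(a,(h_n))=\Lambda^{-1}[h_n]\circ(a\otimes\id)\circ\con_\Gamma . \]
This equals $h_n$ when $a=\bar n$, and $\bot$ when $a=\bot$. It commutes with substitution along any $\sigma:{!\Delta}\to\Gamma$, because $(\sigma^\dagger\multimap\id)\circ[h_n]$ is total and therefore equals $[h_n\circ\sigma^\dagger]$. Define $\llet\,a\,\kappa=\mathrm{cs}(a,(\kappa\bar n))$. The operators are interpreted by $\op\,a\,\vec p=\mathrm{cs}(a,(\op_n(\vec p\,)))$, so (\ref{m1}) and (\ref{m3}) hold.

For (\ref{m2}), let $a,\kappa,\kappa'$ be variables of $\Gamma$, and let $\Psi$ be the endomorphism of ${!\Gamma}\multimap N$ obtained by currying $\Lambda^{-1}[\kappa'\bar m]\circ(\mathtt{Ap}\otimes\id)\circ(\id\otimes\con_\Gamma)$. It is strict, and takes the name of $u$ to that of $\llet\,u\,\kappa'$. So $\Psi\circ[\kappa\bar n]$ is total and equals $[\llet\,(\kappa\bar n)\,\kappa']$. Coassociativity of $\con_\Gamma$ now gives (\ref{m2}). Equation (\ref{m4}) holds because $\YY$ is defined as a fixpoint of $\lambda G.\lambda F.\,F(GF)$.

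Finally, $\mathrm{cs}(a,(h_n))=\llet\,a\,(\lambda z.\,\mathrm{cs}(z,(h_n)))$. Hence (D) with uniqueness is a restatement of the Decomposition Theorem \cite[Theorem 4.1]{Abr} at PCF types.
\end{proof}

\paragraph{Examples}
The cartesian closed categories of games in \cite{AJM,HO} satisfy (D) and (F). So do their subcategories of recursive strategies, which have countable homsets and therefore lack standard datatypes.

For an example without uniqueness, interpret $\nat$ by the flat domain $(\Nat\times\Nat)_\bot$ of values paired with costs. Take $\bar n=(n,0)$, let $\llet$ add costs, interpret $\YY$ by least fixpoints, and keep only the maps definable in PCF with $\llet$. Head reduction gives (D), since terms without a head normal form denote $\bot$, as usual for least fixpoints. Given a sequence as in (F), $d_0(0,1)$ cannot have finite cost, so it is $\bot$. Definable maps preserve the logical relation of equality up to cost, so $d_0\bar0=\bot$. In this model $x;\bot=\bot$, so a query can be void.

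\section{Computational Adequacy}

Axiomatic proofs of adequacy usually assume that fixpoints are in some sense least, as in \cite{Bra96,Abr}. Under (F) the fixpoint equation suffices, and (D) is not needed.

\begin{theorem}[Computational Adequacy]\label{adeq}
In a model satisfying {\rm(F)}, $P\Downarrow n$ if and only if $\sem P=\bar n$, for every program $P$.
\end{theorem}

\begin{proof}
If $P$ reduces to $\un m$ then $\sem P=\bar m$, and if it reduces to some $E[\Omega]$ then $\sem P=\bot$. It remains to show that $\sem P=\bot$ when the reduction of $P$ is infinite.

Let $y:\nat$ be fresh. Translate each PCF term $M$ to a term $M^y$ of the internal language by
\[ (\lambda x.L)^y=\lambda x.\,(y;L^y),\qquad (LM)^y=L^yM^y,\qquad \YY^y=\lambda F.\,\YY(\lambda u.\,y;Fu), \]
leaving variables and other constants unchanged. The translation commutes with substitution, and $M^y[\bar0/y]=\sem M$. By (\ref{m4}), $\YY^yF=y;F(\YY^yF)$. Using (\ref{frame}), we see that $P^y=y;Q^y$ when $P\to Q$ is a $\beta$-step or a $\YY$-step, and $P^y=Q^y$ when it is an operator step.

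Operator steps shorten a term, so an infinite reduction contains infinitely many steps of the other two sorts. Let $P_0=P$, and let $P_j$ be the program reached by the $j$th such step. Then (F) applies to $d_j=\lambda y.\,P_j^y$, and gives $\sem P=d_0\bar0=\bot$.
\end{proof}

\section{Definable Approximants}

Throughout this section $\KK$ is a model satisfying (D) and (F). Choose one decomposition for each element; the kind of an element now refers to this choice. Define closed PCF terms $P_r(f)$, for $r\in\Nat$, as follows. If $r=0$ or $f$ is void, $P_r(f)=\lambda\vec x.\,\Omega$. If $f$ is the constant $n$, $P_{r+1}(f)=\lambda\vec x.\,\un n$. If $f$ is the query (\ref{dec}),
\[
P_{r+1}(f)=\lambda\vec x.\,\case_r\,\bigl(x_i(P_r(g_1)\vec x)\cdots(P_r(g_q)\vec x)\bigr)\,(P_r(h_0)\vec x)\cdots(P_r(h_{r-1})\vec x).
\]
Put $p_r(f)=\sem{P_r(f)}$ and $p_\infty(f)=f$. In a sequential category the $p_r(f)$ are the approximants of \cite[Section 7]{Abr}. There is no order in which to compare $p_r(f)$ with $f$, so we compare them through an evaluation relation.

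\subsection{Evaluation}

A \emph{symbol} is a pair $\sigma=\langle f,r\rangle$, where $f$ is an element and $r\in\Nat\cup\{\infty\}$. It has the type of $f$, and its \emph{value} is $|\sigma|=p_r(f)$. The symbol is void if $r=0$, and otherwise has the same kind as $f$. If it is a query, it has the head $i$ of $f$, and we associate with it the symbols
\[
\gamma_j=\langle g_j,r-1\rangle,\qquad
\eta_n=\begin{cases}\langle h_n,r-1\rangle,& n<r-1\\ \langle h_n,0\rangle,& n\ge r-1,\end{cases}
\]
where $\infty-1=\infty$. There is then an element $H$ such that
\begin{equation}\label{sym}
|\sigma|\,\vec x=\llet\,\bigl(x_i(|\gamma_1|\vec x)\cdots(|\gamma_q|\vec x)\bigr)\,(H\vec x),\qquad H\,\vec x\,\bar n=|\eta_n|\,\vec x .
\end{equation}
For $r=\infty$ take $H=h$; for finite $r$ apply (\ref{m3}) to $\case_{r-1}$.

An \emph{expression} $e$ is a well-typed combination of symbols by application, and its value $|e|$ is the corresponding combination of their values. An expression of type $\nat$ has the form $e=\sigma e_1\cdots e_k$. If $\sigma$ is a query, put
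\[ e^{?}=e_i(\gamma_1\vec e\,)\cdots(\gamma_q\vec e\,),\qquad e^{(m)}=\eta_m\vec e . \]
The relation $e\downarrow n$ is defined inductively by two rules:
\[
\frac{}{\sigma\vec e\downarrow n}\ \ (\sigma\text{ the constant }n),
\qquad\qquad
\frac{e^?\downarrow m\qquad e^{(m)}\downarrow n}{e\downarrow n}\ \ (e=\sigma\vec e,\ \sigma\text{ a query}).
\]

\subsection{The clock}

Fix a variable $y:\nat$. For a term $u$ of type $T_1\To\cdots\To T_k\To\nat$, define terms $u^+$ and $u^-$ of the same type, by induction on the type:
\[
u^+=\lambda\vec x.\;u\,x_1^-\cdots x_k^-,\qquad\qquad
u^-=\lambda\vec x.\;y;(u\,x_1^+\cdots x_k^+).
\]
Substituting $\bar0$ for $y$ makes both operations the identity. Also, for $l\le k$,
\begin{equation}\label{partial}
u^+x_1\cdots x_l=(u\,x_1^-\cdots x_l^-)^+,
\end{equation}
as one sees by supplying the remaining arguments.

The \emph{timed value} $\|e\|$ of an expression is obtained by replacing each symbol $\sigma$ by $|\sigma|^+$. It has at most $y$ free, and $\|e\|[\bar0/y]=|e|$.

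\begin{lemma}\label{clock}
Let $e=\sigma\vec e$ have type $\nat$. If $\sigma$ is void then $\|e\|=\bot$. If $\sigma$ is the constant $n$ then $\|e\|=\bar n$. If $\sigma$ is a query, there is a term $\kappa$, with at most $y$ free, such that
\[ \|e\|=y;(\llet\,\|e^?\|\,\kappa),\qquad \kappa\,\bar m=\|e^{(m)}\|\quad\text{for all }m. \]
\end{lemma}

\begin{proof}
The first two cases are immediate. In the third, write $\vec x^{\,-}$ for $x_1^-\cdots x_k^-$. Then
\begin{align*}
|\sigma|^+\vec x
&=\llet\,\bigl(x_i^-(|\gamma_1|\vec x^{\,-})\cdots(|\gamma_q|\vec x^{\,-})\bigr)\,(H\vec x^{\,-})&&\text{by (\ref{sym})}\\
&=\llet\,\bigl(y;\,x_i(|\gamma_1|\vec x^{\,-})^+\cdots(|\gamma_q|\vec x^{\,-})^+\bigr)\,(H\vec x^{\,-})&&\text{by definition of }x_i^-\\
&=y;\,\llet\,\bigl(x_i(|\gamma_1|^+\vec x)\cdots(|\gamma_q|^+\vec x)\bigr)\,(H\vec x^{\,-})&&\text{by (\ref{frame}) and (\ref{partial}).}
\end{align*}
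Moreover $H\,\vec x^{\,-}\,\bar m=|\eta_m|\,\vec x^{\,-}=|\eta_m|^+\vec x$. Now substitute $\|e_l\|$ for each $x_l$.
\end{proof}

\begin{lemma}\label{term}
For every expression $e$ of type $\nat$, $|e|=\bar n$ if and only if $e\downarrow n$.
\end{lemma}

\begin{proof}
By induction on derivations, using Lemma~\ref{clock} and (\ref{frame}),
\begin{equation}\label{sound}
e\downarrow n\quad\Longrightarrow\quad\|e\|=y^c;\bar n\ \text{ for some } c.
\end{equation}
Putting $y=\bar0$, we see that $e\downarrow n$ implies $|e|=\bar n$.

Call $e$ \emph{bad} if $|e|$ is a numeral but $e\downarrow n$ holds for no $n$. It suffices to show that no expression is bad. Let $B$ be the set of elements
\[ \lambda y.\;y^c;E[\,\|e\|\,] \]
where $c\ge0$, $E$ is a frame with at most $y$ free, and $e$ is bad. We claim that for each $d\in B$ there is $d'\in B$ with $d\,y=y;(d'y)$.

This is clear if $c>0$, so let $c=0$. Since $e$ is bad, its leading symbol is a query. By Lemma~\ref{clock} and (\ref{frame}),
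\[ d\,y=y;E[\llet\,\|e^?\|\,\kappa]. \]
Putting $y=\bar0$ in Lemma~\ref{clock} shows that $|e^?|\ne\bot$. By (D), $|e^?|=\bar m$ for some $m$, and then $|e^{(m)}|=|e|$. There are two cases.
\begin{itemize}
\item If $e^?$ is bad, the claim holds with the frame $E[\llet\,[\cdot]\,\kappa]$ and the expression $e^?$.
\item Otherwise $e^?\downarrow m$. Then $e^{(m)}$ is bad, since an evaluation of it would give one of $e$. By (\ref{sound}), $\|e^?\|=y^{c'};\bar m$ for some $c'$. Hence $d\,y=y;y^{c'};E[\,\|e^{(m)}\|\,]$, and the claim holds again.
\end{itemize}
Thus each $d\in B$ begins a sequence as in (F), and $d\,\bar0=\bot$. If $e$ were bad, taking $d=\lambda y.\|e\|$ would give $|e|=\bot$, a contradiction.
\end{proof}

\begin{theorem}[Approximation]\label{approx}
For elements $t:T\To\nat$ and $f:T$, the following are equivalent:
\begin{enumerate}
\item $t\,f=\bar n$;
\item $p_r(t)\,f=\bar n$ for some $r\in\Nat$;
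\item $p_r(t)\,p_s(f)=\bar n$ for some $r,s\in\Nat$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $e\preceq e'$ if $e'$ is obtained from $e$ by increasing some of the indices $r$ in its symbols. The indices of $\gamma_j$ and $\eta_m$ are monotone in the index of $\sigma$. So if $e\preceq e'$ and $e$ begins with a query, then $e^?\preceq e'^{\,?}$ and $e^{(m)}\preceq e'^{\,(m)}$. By induction on derivations,
\begin{equation}\label{mono}
e\downarrow n\ \text{ and }\ e\preceq e'\quad\Longrightarrow\quad e'\downarrow n .
\end{equation}

Now let all indices in $e$ be $\infty$, and let $e[r]$ be the result of replacing them by $r$. We show by induction on derivations that $e\downarrow n$ implies $e[r]\downarrow n$ for some finite $r$. For a constant take $r=1$. For a query with premises $e^?\downarrow m$ and $e^{(m)}\downarrow n$, the induction hypothesis and (\ref{mono}) give $r>m$ with $e^?[r]\downarrow m$ and $e^{(m)}[r]\downarrow n$. We have $e^?[r]\preceq(e[r+1])^?$ and $e^{(m)}[r]\preceq(e[r+1])^{(m)}$. Hence $e[r+1]\downarrow n$.

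Apply these two facts to the expressions $\langle t,r\rangle\langle f,s\rangle$, and use Lemma~\ref{term}. The second gives $1\Rightarrow3$, and (\ref{mono}) gives $3\Rightarrow2\Rightarrow1$.
\end{proof}

Combining Theorems~\ref{adeq} and~\ref{approx}, for every element $t:T\To\nat$ and closed term $M:T$ we have
\begin{equation}\label{test}
t\,\sem M=\bar n\iff\exists r\in\Nat.\ P_r(t)\,M\Downarrow n .
\end{equation}

\section{Full Abstraction}

\begin{theorem}[Full Abstraction]\label{fa}
If $\KK$ is a model satisfying {\rm(D)} and {\rm(F)}, then $\KK$ is computationally adequate and $\KK/{\lesssim}$ is a fully abstract model of PCF.
\end{theorem}

\begin{proof}
Adequacy is Theorem~\ref{adeq}. Let $\Gamma\vdash M,M':T$, and let $\vec x$ list the variables of $\Gamma$. Then $\sem M\lesssim\sem{M'}$ if and only if $\sem{\lambda\vec x.M}\lesssim\sem{\lambda\vec x.M'}$.

Suppose this holds and $C[M]\Downarrow n$. Put $t=\sem{\lambda w.\,C[w\vec x]}$. Then $t\sem{\lambda\vec x.M}=\sem{C[M]}=\bar n$. Hence $\sem{C[M']}=t\sem{\lambda\vec x.M'}=\bar n$, and $C[M']\Downarrow n$ by adequacy.

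Conversely, suppose $M\sqsubseteq M'$ and $t\sem{\lambda\vec x.M}=\bar n$. By (\ref{test}), $P_r(t)(\lambda\vec x.M)\Downarrow n$ for some $r$. Hence $P_r(t)(\lambda\vec x.M')\Downarrow n$, and (\ref{test}) gives $t\sem{\lambda\vec x.M'}=\bar n$.
\end{proof}

Continuous observability of the recursion combinators is now a consequence.

\begin{proposition}
In a model satisfying {\rm(D)} and {\rm(F)}, let $F:T\To T$ and $g:T\To\nat$ be elements. Then $g(\YY F)=\bar n$ if and only if $g(F^k(\lambda\vec x.\bot))=\bar n$ for some $k$.
\end{proposition}

\begin{proof}
Let $\YY^{(k)}$ be the term $\lambda G.\,G^k(\lambda\vec x.\Omega)$. By adequacy of the Scott model \cite{Plo77}, for closed $Q$ we have $Q\YY\Downarrow n$ if and only if $Q\YY^{(k)}\Downarrow n$ for some $k$. Apply (\ref{test}) with $t=\lambda w.\,g(wF)$.
\end{proof}

We now compare (F) with the hypotheses of \cite{Abr}. A sequential category is \emph{approximating} at $T$ if conditions 1 and 2 of Theorem~\ref{approx} are equivalent for all $t:T\To\nat$, $f:T$ and $n$. A \emph{normed} category is enriched over algebraic cpo's, its elements of type $\nat$ form a flat domain, and the components of a compact query are compact and have smaller norm, norms being natural numbers.

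\begin{proposition}\label{compare}
For a sequential category with a fixpoint operator, the following are equivalent: it is approximating at all types; it is approximating at $T=\nat$; it satisfies {\rm(F)}. These conditions hold if the category is normed and the decomposition of queries of type $\nat\To\nat$ is an order-isomorphism.
\end{proposition}

\begin{proof}
By Proposition~\ref{seq} and Theorem~\ref{approx}, (F) implies approximation at all types. Now let $(d_j)$ be a sequence as in (F). The unique decomposition of $d_j$ has $h_n=d_{j+1}$ for all $n$. By induction on $r$, $p_r(d_j)\bar0=\bot$ for all $j$. So approximation at $\nat$ gives $d_0\bar0=\bot$.

In the normed case suppose $d_0\bar0=\bar n$. By algebraicity there is a compact $c\le d_0$ with $c\,\bar0=\bar n$. It is not void. It is not constant, since $c\bot\le d_0\bot=\bot$. So it is a query, and its branch at $0$ is a compact $c'\le d_1$ of smaller norm with $c'\bar0=\bar n$. Repeating the argument gives an infinite descending sequence of norms, which is impossible.
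\end{proof}

Thus Theorem~\ref{fa} contains Theorem~8.1 of \cite{Abr}, without its standing assumption of continuous observability. It also contains Theorem~8.2 of \cite{Abr} when the enrichment is understood to make decomposition an order-isomorphism, as it is in the game models.

\section{Independence of the Finiteness Axiom}

One might hope that decomposition alone, perhaps with good domain-theoretic structure, would suffice for full abstraction. We show that it does not. The idea is to hide a strictness test behind infinitely many harmless queries, where decomposition cannot see it. Like Theorem~\ref{fa}, the result concerns cartesian closed models; we do not claim that our example arises from an affine category.

\subsection{The model}

We use natural numbers as states, and a single error value $\mathsf e$. Let $O=(\Nat\cup\{\mathsf e\})\times\Nat$ be the set of \emph{outcomes}. Let $D_\nat$ be the cpo of functions from $\Nat$ to the flat domain $O_\bot$, and let $D_{A\To B}$ be the cpo of continuous functions $D_A\to D_B$. Put $\bar n\,s=(n,s)$ and $\err\,s=(\mathsf e,s)$. For a sequence $(h_n)$ in $D_T$ define $[h_n]\in D_{\nat\To T}$ by
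\[
[h_n]\,a\,\vec x\,s=\begin{cases}h_m\,\vec x\,s',& a\,s=(m,s'),\ m\in\Nat\\ a\,s,&\text{otherwise.}\end{cases}
\]
This is continuous in the sequence $(h_n)$. Put $\llet=[\lambda\kappa.\,\kappa\bar n]$ and $\op=[\lambda\vec p.\,\op_n(\vec p\,)]$, and let $\YY$ be the least fixpoint operator. Equations (\ref{m1})--(\ref{m4}) hold, and so do
\begin{equation}\label{extra}
\llet\,a\,(\lambda z.z)=a,\qquad [h_n]\,a\,\vec x=\llet\,a\,(\lambda z.\,[h_n]\,z\,\vec x).
\end{equation}

Let $\Phi\in D_{(\nat\To\nat)\To\nat}$ be the least solution of
\[
\Phi\,f\,s=\begin{cases}
\Phi\,f\,s',& f\,\bar0\,s=(n,s'),\ n\in\Nat,\ s'\ne s\\
\theta(f,s),& f\,\bar0\,s=(n,s),\ n\in\Nat\\
f\,\bar0\,s,&\text{otherwise.}
\end{cases}
\]
Here $\theta(f,s)$ is $(0,s)$ if $f\,\err\,s\in\Nat\times\Nat$, is $(1,s)$ if $f\,\err\,s\in\{\mathsf e\}\times\Nat$, and is $\bot$ if $f\,\err\,s=\bot$. The right-hand side is continuous in $\Phi$ and $f$, so the least solution exists. Informally, $\Phi$ runs $f\bar0$ until the state stops changing, and then reports whether $f$ evaluates its argument. Inspection of the three cases gives
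\begin{equation}\label{phi}
\Phi f=(f\bar0);\Phi f .
\end{equation}

Let $(W_T\subseteq D_T)$ be the least family which contains $\bot$, the $\bar n$, $\Phi$ and the denotations of closed pure $\lambda$-terms, and is closed under application, the operation $(h_n)\mapsto[h_n]$, and directed joins. It is closed under $\lambda$-definitions with parameters, and contains $\llet$, the operators and the $\YY_T$.

Let $\WW$ be the cartesian closed category whose objects are finite lists of types, and whose morphisms $\Gamma\to(B_1,\dots,B_m)$ are tuples of members of the $W_{\Gamma\To B_j}$. It is a cpo-enriched model, and its elements of type $T$ form the set $W_T$. Equations and inequalities in $\WW$ are between functions on the full domains $D_T$.

\subsection{Decomposition in the model}

\begin{lemma}\label{uniq}
In $\WW$, a query is not void and is incomparable with every constant. If $f\le f'$ are queries, with data $(i,g_j,h_n)$ and $(i',g_j',h_n')$, then $i=i'$, $g_j\le g'_j$ and $h_n\le h'_n$.
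\end{lemma}

\begin{proof}
We shift the states so that state $0$ becomes free for experiments. For $o\in O_\bot$, let $o^\uparrow$ be $o$ with its state increased by one, where $\bot^\uparrow=\bot$. Let $R$ be the logical relation on $(D_T)$ determined by
\[ a'\mathrel{R}a\iff a'(s+1)=(a\,s)^\uparrow\ \text{ for all }s. \]
It is closed under directed joins. It relates each of $\bot$, $\bar n$ and $\err$ to itself, and it relates $[h_n]$ to itself if it does so for each $h_n$. It relates each finite approximant of $\Phi$ to itself, by induction, because the shift preserves and reflects equality of states. Hence $w\mathrel Rw$ for every $w\in W_T$.

There are continuous maps $\up,\down:D_T\to D_T$ such that $\up(a)\mathrel Ra$, and $a'\mathrel Ra$ implies $\down(a')=a$. At type $\nat$, put $\up(a)(0)=\bot$ and $\up(a)(s+1)=(a\,s)^\uparrow$, and let $\down(a')(s)$ be $a'(s+1)$ with its state decreased by one if positive. At function types put $\up(u)=\up\circ u\circ\down$ and $\down(u')=\down\circ u'\circ\up$. The two properties follow by simultaneous induction on types.

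Fix arguments $a_1,\dots,a_k$ for $f$ in the full domains, and a state $s$. Given continuous maps $\varphi_l$ with values in $O_\bot$, define $a'_l$ by
\[ a'_l\,\vec u\,0=\varphi_l(\vec u),\qquad a'_l\,\vec u\,s'=\up(a_l)\,\vec u\,s'\quad(s'>0). \]
Then $a'_l\mathrel Ra_l$, since $R$ ignores the initial state $0$ on its left side. We make three choices of the $\varphi_l$.
\begin{itemize}
\item Let $\varphi_l$ be constantly $(\mathsf e,l)$. Then $f\,\vec a\,'\,0=(\mathsf e,i)$. This proves the first assertion, and that $i=i'$.
\item Let each $\varphi_l$ be constantly $(n,s+1)$. Since $h_n\mathrel Rh_n$,
\[ f\,\vec a\,'\,0=h_n\,\vec a\,'\,(s+1)=(h_n\,\vec a\,s)^\uparrow . \]
The same calculation applies to $f'$, so $h_n\,\vec a\,s\le h'_n\,\vec a\,s$.
\item Fix $j$ and a full list $\vec b$ of arguments for the type $B_j$. Let $\chi:O_\bot\to O_\bot$ be strict and map $O$ injectively into $\{\mathsf e\}\times\Nat$. Put $\varphi_i(\vec u)=\chi(u_j\,\up(\vec b)\,(s+1))$, and let the other $\varphi_l$ be $\bot$. Since $g_j\mathrel Rg_j$,
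\[ f\,\vec a\,'\,0=\chi\bigl(g_j\,\vec a\,'\,\up(\vec b)\,(s+1)\bigr)=\chi\bigl((g_j\,\vec a\,\vec b\,s)^\uparrow\bigr). \]
The same applies to $f'$, so $g_j\,\vec a\,\vec b\,s\le g'_j\,\vec a\,\vec b\,s$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{exist}
$\WW$ satisfies {\rm(D)}.
\end{lemma}

\begin{proof}
First, the decomposable members of $W_T$ are closed under directed joins. By Lemma~\ref{uniq}, the non-void members of a directed set of them are either all the same constant, or all queries with the same head $i$. In the second case their components depend monotonically on them. Let $g_j$ and $h_n$ be the joins of the components; these lie in $W$. By continuity the join of the set is
\[ \lambda\vec x.\;[h_n]\,\bigl(x_i(g_1\vec x)\cdots(g_q\vec x)\bigr)\,\vec x, \]
which is a query by (\ref{extra}).

We now use a Kripke logical predicate of the familiar kind (\emph{cf.}\ \cite{JT93}). Regard members of $W_{\Gamma\To T}$ as terms of type $T$ in context $\Gamma$. Call such a term \emph{neutral} if it is a variable of $\Gamma$ applied to zero or more such terms. A term of type $\nat$ is \emph{good} if it is decomposable: it equals $\bot$, a numeral, or $\llet\,b\,\kappa$ with $b$ neutral. A term $u$ of function type is good if $uv$ is good for every good $v$ in every extension of $\Gamma$.

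By induction on types, goodness is preserved by extension of the context and by directed joins, and neutral terms are good; the last point uses the first equation of (\ref{extra}). In particular variables are good, so every good element in the empty context is decomposable. We show that all members of $W$ are good, following the definition of $W$.

Clearly $\bot$ and the numerals are good. Closed pure $\lambda$-terms are good by the fundamental lemma for Kripke logical predicates. Application and directed joins preserve goodness.

Suppose the $h_n$, $a$ and $\vec u$ are good. If $a$ is $\bot$ or $\bar m$, then $[h_n]\,a\,\vec u$ is $\bot$ or $h_m\vec u$, and is good. If $a=\llet\,b\,\kappa$ with $b$ neutral, then (\ref{extra}) and (\ref{frame}) give $[h_n]\,a\,\vec u=\llet\,b\,(\lambda z.\,[h_n](\kappa z)\vec u)$, which is good. So $[h_n]$ is good.

Finally let $f:\nat\To\nat$ be good in context $\Gamma$. Then $f\bar0$ is good, and we consider its three possible forms.
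\begin{itemize}
\item If $f\bar0=\bot$, then $\Phi f=\bot$ by (\ref{phi}).
\item If $f\bar0=\llet\,b\,\kappa$ with $b$ neutral, then $\Phi f=\llet\,b\,(\lambda z.\,(\kappa z);\Phi f)$ by (\ref{phi}) and (\ref{m2}).
\item If $f\bar0=\bar n$, then $\Phi\,f\,s=\theta(f,s)$ for all $s$. Consider the good term $fz$, for a new variable $z$. It is not $\bot$, and it is not a query with head in $\Gamma$: substituting $\bar0$ for $z$ would make $\bar n$ void or a query, the latter contrary to Lemma~\ref{uniq}. So either $fz$ is a numeral, and $\Phi f=\bar0$; or $fz=\llet\,z\,\kappa$, in which case $f\,\err=\err$ and $\Phi f=\bar1$.
\end{itemize}
In each case $\Phi f$ is good. So $\Phi$ is good.
\end{proof}

\begin{theorem}[Independence]\label{counter}
The model $\WW$ satisfies {\rm(D)} with unique decomposition, and is closed under definition by countably many cases. It is cpo-enriched, with a flat domain of elements of type $\nat$, and is continuously observable. But $\WW/{\lesssim}$ distinguishes two observationally equivalent PCF terms.
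\end{theorem}

\begin{proof}
Lemmas~\ref{uniq} and~\ref{exist} give unique decomposition, and in particular $W_\nat=\{\bot,\bar0,\bar1,\dots\}$. This domain is flat and fixpoints are joins of iterates, so a morphism into $N$ takes the value $\bar n$ at a least fixpoint if and only if it does so at some iterate. This is continuous observability.

Let $M_1=\lambda x.\,\case_1\,x\,\un0$ and $M_2=\lambda x.\,\un0$, and put
\[ L_1=\lambda g.\,\case_1\,(gM_1)\,\un0,\qquad L_2=\lambda g.\,\case_1\,(gM_1)\,(gM_2). \]
In the Scott model $M_1\le M_2$, so $L_1$ and $L_2$ have the same denotation there. They are therefore observationally equivalent \cite{Plo77}. In $\WW$ we have $\Phi\sem{M_1}=\bar1$ and $\Phi\sem{M_2}=\bar0$. For $g=\lambda f.\,\case_2\,(\Phi f)\,\bar1\,\bar0$ this gives $\sem{L_1}g=\bar0$ and $\sem{L_2}g=\bar1$.
\end{proof}

The failure of (F) can be seen directly: $d=\lambda y.\,\Phi(\lambda x.y)$ satisfies $d\,y=y;(d\,y)$ and $d\,\bar0=\bar0$.

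\section{Full Completeness}

For the pure simply typed calculus, \cite[Theorem 9.2]{Abr} obtains full completeness from decomposition and a norm postulated on all morphisms. We show that the norm can be constructed from a condition at one type, and that this condition is also necessary.

Let $\KK$ be a cartesian closed category with an object interpreting the single base type $\iota$. The decomposition axiom takes the following form. It holds, with uniqueness, in the pure sequential categories of \cite[Theorem 9.1]{Abr}.

\paragraph{(d)} For each element $f$ of a type $T_1\To\cdots\To T_k\To\iota$ there are $i$ and elements $g_1,\dots,g_q$ such that $f\vec x=x_i(g_1\vec x)\cdots(g_q\vec x)$.

\medskip
Say that $\KK$ is \emph{fully and faithfully complete at $T$} if each element of type $T$ is denoted by exactly one closed long $\beta\eta$-normal form. Let
\[ \Tree=(\iota\To\iota\To\iota)\To\iota\To\iota. \]
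The closed long normal forms of this type are the terms $\lambda b\,c.\,w$, where $w$ is a finite binary tree built from $b$ and $c$.

We use Statman's theorem \cite{Sta82,WW17}: if closed terms $M,M':T$ are not $\beta\eta$-equal, there is a closed $L:T\To\Tree$ such that $LM$ and $LM'$ are not $\beta\eta$-equal. This reduces faithfulness to the type $\Tree$; see also \cite{Sim95}. The following result does the same for fullness.

\begin{theorem}[Full Completeness]\label{fc}
Let $\KK$ satisfy {\rm(d)}. Then $\KK$ is fully and faithfully complete at all types if and only if it is so at $\Tree$. If decomposition is unique, this holds if and only if every element of type $\Tree$ is definable.
\end{theorem}

\begin{proof}
Assume the condition at $\Tree$. With $b:\iota\To\iota\To\iota$ and $c:\iota$ free, define terms $t_T:T\To\iota$ and $o_T:T$ by induction on $T=T_1\To\cdots\To T_k\To\iota$:
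\[ t_T\,u=u\,o_{T_1}\cdots o_{T_k},\qquad
o_T\,\vec x=b\,(t_{T_1}x_1)\,\bigl(\cdots(b\,(t_{T_k}x_k)\,c)\cdots\bigr). \]
For each element $f$ of type $T$ there is a unique finite tree $w(f)$ with $t_Tf=w(f)$ in $\KK$.

Suppose $f\vec x=x_i(g_1\vec x)\cdots(g_q\vec x)$, where $g_j:\vec T\To B_j$. Since $t_{B_j}(g_j\,o_{T_1}\cdots o_{T_k})=t_{\vec T\To B_j}\,g_j$, we have
\[ t_Tf=b\;w(g_1)\,\bigl(\cdots(b\;w(g_q)\,c)\cdots\bigr). \]
By uniqueness, the right-hand side is the tree $w(f)$. So each $w(g_j)$ is smaller than $w(f)$, and the size of $w(f)$ is a norm. By induction on it, each $g_j$ is denoted by some $M_j$, and $f$ is denoted by $\lambda\vec x.\,x_i(M_1\vec x)\cdots(M_q\vec x)$.

If $\sem M=\sem{M'}$, then $\sem{LM}=\sem{LM'}$ for all closed $L:T\To\Tree$. So $LM=_{\beta\eta}LM'$ for all such $L$, and $M=_{\beta\eta}M'$ by Statman's theorem. This proves the first assertion, the converse being trivial.

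A long normal form $\lambda\vec x.\,x_iM_1\cdots M_q$ exhibits a decomposition of its denotation, with $g_j=\sem{\lambda\vec x.M_j}$. If decomposition is unique, induction on normal forms shows that distinct ones have distinct denotations. The second assertion follows.
\end{proof}

\section{Universality}

We return to PCF, now including $\mathtt{succ}$ and $\mathtt{pred}$. A model is \emph{universal} if every element is equivalent, in the intrinsic preorder, to the denotation of a term. The approach sketched in \cite{Abr} enriches the whole category over enumerated sets and requires all the isomorphisms in the axioms to be effective. Once more, a condition at $\nat\To\nat$ suffices.

Suppose decomposition is unique at $\nat\To\nat$. For a query $d$ of this type, write $d/n$ for its component $h_n$. Let $\Ask(d)$ be the set of words $n_1\cdots n_m$ such that $d$, $d/n_1$, \dots, $d/n_1/\cdots/n_m$ are all queries.

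\paragraph{(E) (Effectivity).} Decomposition is unique at $\nat\To\nat$, and $\Ask(d)$ is recursively enumerable for each element $d$ of this type.

\medskip
No uniformity in $d$ is required. Choose decompositions as in Section~5. The \emph{evaluation tree} of $f$ has root $f$, and a node which is a query has children $g_1,\dots,g_q$ and $h_0,h_1,\dots$. Label a query with head $i$ by $2i$, label the constant $v$ by $2v+1$, and leave void nodes unlabelled. The tree is \emph{recursive} if the partial map from paths to labels is partial recursive. The terms $P_s(f)$ depend only on the type of $f$ and its labelled tree.

We use the known definability of recursive evaluation trees (\cite{Saz76}, \cite[Section 5]{AJM}, \cite{HO}; see also \cite[Chapters 6 and 7]{LN15}). In syntactic form it says: \emph{if the tree of $f:T$ is recursive, there is a closed PCF term $M:T$ such that, for all closed $Q:T\To\nat$ and all $n$,}
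\begin{equation}\label{known}
QM\Downarrow n\iff\exists s.\ Q\,P_s(f)\Downarrow n .
\end{equation}

\begin{lemma}\label{probe}
In a model satisfying {\rm(D)} and {\rm(E)}, every element has a recursive evaluation tree.
\end{lemma}

\begin{proof}
We play the element against an opponent which takes its instructions from a variable $y:\nat$. Arithmetic expressions below stand for PCF terms computing them on numerals, and $\mathtt{fst}$, $\mathtt{snd}$ invert a recursive pairing $\langle-,-\rangle$. Put
\[ \say\,c\,\kappa=\llet\,y\,\bigl(\lambda a.\,\case_1\,|a-c|\,(\llet\,y\,\kappa)\bigr). \]
Let $d=\lambda y.\,E[\say\,\bar c\,\kappa]$, with $E$ a frame. By (\ref{frame}), $d$ is a query, $d/n$ is void for $n\ne c$, $d/c$ is a query, and
\begin{equation}\label{sayeq}
d/c/z=\lambda y.\,E[\kappa\,\bar z]\qquad(z\in\Nat).
\end{equation}

Put $\rho=\lambda v.\,\say\,(2v+1)\,(\lambda z.\bot)$. By induction on $T=T_1\To\cdots\To T_k\To\nat$, define $t_T:\nat\To T\To\nat$ and $o_T:\nat\To T$ by
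\begin{align*}
t_T\,m\,u&=\llet\,\bigl(u\,(o_{T_1}(m+1))\cdots(o_{T_k}(m+k))\bigr)\,\rho,\\
o_T\,l\,\vec x&=\say\,(2l)\,\bigl(\lambda z.\,\case_{k+1}\,(\mathtt{fst}\,z)\,(\mathtt{snd}\,z)\,(t_{T_1}(\mathtt{snd}\,z)\,x_1)\cdots(t_{T_k}(\mathtt{snd}\,z)\,x_k)\bigr).
\end{align*}
For an element $f:T$, write $t(f)=t_T\,\bar0\,f=\llet\,(f\vec o\,)\,\rho$, where $o_l=o_{T_l}\bar l$. Say that $d$ \emph{presents} $f$ if $d=\lambda y.\,E[t(f)]$ for some frame $E$. Suppose that this is so.
\begin{itemize}
\item If $f$ is void, so is $d$.
\item If $f$ is the constant $v$, then $d\,y=E[\say\,\overline{2v+1}\,(\lambda z.\bot)]$.
\item If $f$ is the query (\ref{dec}), put $E'=E[\llet\,(\llet\,[\cdot]\,(h\vec o\,))\,\rho]$. Then
\[ d\,y=E'[o_i(g_1\vec o\,)\cdots(g_q\vec o\,)], \]
which has the form $E'[\say\,\overline{2i}\,\kappa]$. By (\ref{sayeq}),
\begin{align*}
d/2i/\langle0,n\rangle&=\lambda y.\,E'[\bar n]=\lambda y.\,E[t(h_n)],\\
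d/2i/\langle j,k\rangle&=\lambda y.\,E'[t_{B_j}\,\bar k\,(g_j\vec o\,)]=\lambda y.\,E'[t(g_j)]\qquad(1\le j\le q).
\end{align*}
So these elements present the children of $f$.
\end{itemize}
In all cases, the one-letter word $c$ lies in $\Ask(d)$ if and only if $f$ has label $c$.

Now fix $f$, and let $d=\lambda y.\,t(f)$. To follow a path in the tree of $f$, keep the type of the current node and a word $w$ such that $d/w$ presents that node. Initially $w$ is empty. Enumerate $\Ask(d)$ until a word $wc$, with $c\in\Nat$, appears. Then $c$ is the label of the node; the search diverges exactly when the node is void. To move to a child, extend $w$ by $c\,\langle0,n\rangle$ or $c\,\langle j,k\rangle$, where $k$ is the number of arguments of the current node. This computes the labelling.
\end{proof}

\begin{theorem}[Universality]\label{univ}
A model satisfying {\rm(D)}, {\rm(F)} and {\rm(E)} is universal. At each PCF type its quotient is order-isomorphic to the poset of closed terms modulo observational equivalence.
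\end{theorem}

\begin{proof}
Given $f:T$, Lemma~\ref{probe} provides a term $M$ satisfying (\ref{known}). For every element $t:T\To\nat$,
\begin{align*}
t\,f=\bar n&\iff\exists r,s.\ P_r(t)\,P_s(f)\Downarrow n&&\text{by Theorems~\ref{approx} and~\ref{adeq}}\\
&\iff\exists r.\ P_r(t)\,M\Downarrow n&&\text{by (\ref{known})}\\
&\iff t\,\sem M=\bar n&&\text{by (\ref{test}).}
\end{align*}
So $f\lesssim\sem M\lesssim f$. The second assertion follows from Theorem~\ref{fa}.
\end{proof}

\end{document}
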